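\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm,algorithmic,fullpage}
\usepackage[parfill]{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{mydef}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Step}{Step}

\begin{document}
\title{Accelerating Greedy Coordinate Descent to a Nearly Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case rate of greedy coordinate methods up to a logarithmic factor. For a coordinate-wise smooth convex function of $n$ variables, Lu, Freund and Mirrokni gave a semi-greedy method with expected error $O(n^2R_2^2/k^2)$ after $k$ iterations, where $R_p$ is the weighted $\ell_p$ distance from the starting point to a minimizer. This is also the guarantee for purely random coordinates. We obtain the rate $O(\min\{k,n\}R_1^2/k^2)$, which is never larger in order and is smaller by a factor of order $n$ for sparse solutions. Two methods attain it, and each changes one coordinate in the $x$-update and one in the $z$-update. The first is deterministic and picks both coordinates greedily. The second reads only the greedy partial derivative and one sampled partial derivative. With restarts, both need $O(\sqrt{n/\mu_1}\log(1/\epsilon))$ iterations on functions that are $\mu_1$-strongly convex in the $\ell_1$ norm. Finally, for $k$ up to order $n^2/\log n$, no randomized method that accesses the gradient through greedy queries can improve our rate by more than a factor of order $\log^2 n$, even on quadratics.
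\end{abstract}

\section{Introduction: Related Work and an $\ell_1$ Framework for Accelerated Coordinate Descent}

Two classical devices speed up coordinate descent. One is the greedy, or Gauss--Southwell, choice of coordinate, whose benefit shows when distances are measured in the $\ell_1$ norm \cite{nutini}. The other is Nesterov's acceleration, which works well with random coordinates \cite{nesterov12}. It is natural to ask for both benefits at once.

Lu, Freund and Mirrokni \cite{lfm} combined the two devices in Accelerated Semi-Greedy Coordinate Descent (ASCD). It uses the greedy coordinate for the iterate $x^k$ and a uniformly random coordinate for the auxiliary point $z^k$. Their main result \cite[Theorem 2.1]{lfm} is
\begin{equation}\label{eq:ascd}
\EE[f(x^k)-f^*]\le \frac{2n^2R_2^2}{(k+1)^2}\ .
\end{equation}
Here and below $R_2$ and $R_1$ are the weighted $\ell_2$ and $\ell_1$ distances from $x^0$ to a minimizer, so that $R_2^2\le R_1^2\le nR_2^2$. The bound \eqref{eq:ascd} also holds with no greedy step at all, and it relies on randomization. For their deterministic method, AGCD, the same authors prove acceleration only under a technical condition on the trajectory.

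We show that greedy selection does improve the accelerated rate, and that neither randomization nor an extra hypothesis is needed. Our bound is
\begin{equation}\label{eq:ours}
f(x^k)-f^*= O\left(\min\left\{\frac{R_1^2}{k},\ \frac{nR_1^2}{k^2}\right\}\right).
\end{equation}
If $x^*-x^0$ has $r$ nonzero entries, the factor $n^2$ in \eqref{eq:ascd} becomes $O(nr)$. The obstacle identified in \cite{lfm} is that the best coordinate for the $z$-update appears to depend on the unknown minimizer. We let $z^k$ perform greedy coordinate descent on an estimate function instead, and that function is known.

We then prove that \eqref{eq:ours} is optimal up to a factor $\log^2n$ for $k$ up to order $n^2/\log n$. In the accelerated regime this is one factor $\log n$ in the number of iterations. We do not close that gap, and we do not decide whether the particular method AGCD always converges. Our absolute constants are not optimized, and the one in \eqref{eq:ours} is much larger than the one in \eqref{eq:ascd}.

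\subsection{Related Work}

{\bf Greedy Coordinate Descent.} Nutini et al.\ \cite{nutini} showed that greedy coordinate descent (GCD) converges at the linear rate $1-\mu_1$, where $\mu_1$ is the modulus of strong convexity in the $\ell_1$ norm; see \cite{karimireddy} for composite problems. Bounds like the first term of \eqref{eq:ours} are classical in greedy approximation \cite{zhang}. The second term is the new one.

{\bf Accelerated Coordinate Descent.} Accelerated randomized methods attain \eqref{eq:ascd} \cite{nesterov12,fercoq}, and non-uniform sampling gives weighted versions of it \cite{allenzhu}, which we treat in Remark \ref{rem:other}. Locatello et al.\ \cite{locatello} found ASCD independently of \cite{lfm}, in the setting of matching pursuit. Running GCD inside the Catalyst scheme \cite{catalyst} gives a deterministic two-loop method, again with a Euclidean guarantee. Accelerated rates in terms of $R_1$ are known for methods with dense steps. Song et al.\ \cite{song} obtain $O(R_1^2\log^2 n/k^2)$ by updating every coordinate of $z^k$. On a dense quadratic their iteration costs order $n^2$ operations, against order $n$ for a coordinate step. Methods using random dense directions \cite{vorontsova,dvurechensky} obtain $nR_1^2/k^2$ up to logarithms, but multiplied by the Euclidean Lipschitz constant of $\nabla f$, which can equal $n$ when all coordinate constants equal $1$.

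{\bf Lower Bounds.} Braverman et al.\ \cite{braverman} used the smallest eigenvalue of a random positive semidefinite matrix to prove lower bounds for gradient queries. Dorn et al.\ \cite{dorn} recently proved a sharp lower bound for function-value queries to quadratics. It implies that \eqref{eq:ascd} is optimal, for $k$ between orders $n$ and $n^2$, among methods that read one prescribed partial derivative at a time. It does not cover greedy selection, which compares all $n$ partial derivatives.

{\bf Borrowed Ideas.} Our methods combine Nesterov's estimate functions \cite{nesterov05} with a model-decrease selection rule in the style of Tseng and Yun \cite{tsengyun}. Storing the part of the gradient that has not yet been applied is the principle of error feedback \cite{stich}. Our sampled estimator, and the use of a barrier in place of entropy, come from the bandit literature \cite{audibert,weiluo}. Our lower bound uses the smallest eigenvalue as in \cite{braverman}, and it splits the objective between two parties as is customary in distributed optimization \cite{arjevani}.

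\subsection{Accelerated Coordinate Descent Framework in the $\ell_1$ Norm}

We consider the problem $f^*:=\min_{x\in\RR^n}f(x)$, where $f$ is convex and differentiable and has a minimizer $x^*$.

\begin{mydef}
Let $L=(L_1,\dots,L_n)$ be positive. The function $f$ is coordinate-wise $L$-smooth if $|\nabla_if(x+he_i)-\nabla_if(x)|\le L_i|h|$ for all $x\in\RR^n$, $h\in\RR$ and $i$.
\end{mydef}

Write $\|x\|_L:=(\sum_iL_ix_i^2)^{1/2}$ and $\|x\|_{1,L}:=\sum_i\sqrt{L_i}|x_i|$, and set $R_2:=\|x^*-x^0\|_L$ and $R_1:=\|x^*-x^0\|_{1,L}$. All algorithms and proofs are written in the variables $\sqrt{L_i}(x_i-x_i^0)$. Thus $L=\one$, the vector of ones, $x^0=0$, and
\begin{equation}\label{eq:descent}
f(x+he_i)\le f(x)+h\nabla_if(x)+h^2/2\ .
\end{equation}

Let $N:=2n$ and $P:=[I,-I]\in\RR^{n\times N}$. We represent the auxiliary point as $z=Pw$ with $w\in\RR^N_+$. For $\lambda,t\ge0$ put
\[
q(\lambda,t):=\lambda+\frac{\lambda Nt}{\lambda+Nt}\ ,\qquad q(0,0):=0\ .
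\]
This function is continuous, and concave in $\lambda$. For $\lambda>0$,
\begin{equation}\label{eq:q}
1\le\partial_\lambda q\le2\ ,\qquad \partial_tq=\frac{N}{(1+Nt/\lambda)^2}\ .
\end{equation}
Our regularizer on $\RR^N_+$ is
\[
\psi(w):=\max_{\lambda\ge0}F(\lambda,w)\ ,\qquad F(\lambda,w):=\sum_{j=1}^N\int_0^{w_j}\big(q(\lambda,t)+4t\big)\,dt-\frac{\lambda^2}{2}\ .
\]
Since $F$ is $1$-strongly concave in $\lambda$, the maximizer $\lambda(w)$ is unique. The function $\psi$ is strongly convex, and \eqref{eq:q} gives
\begin{equation}\label{eq:size}
\|w\|_1\le\lambda(w)\le2\|w\|_1\ ,\qquad 0\le\psi(w)\le2\|w\|_1^2+2\|w\|_2^2\le4\|w\|_1^2\ .
\end{equation}

For $s\in\RR^N$, the \emph{estimate function} is $\psi(w)-\ip sw$. Let $\hat w(s)$ be its minimizer over $\RR^N_+$ and let $-\Phi(s)$ be its minimum value. By Danskin's theorem, $\hat w=\hat w(s)$ satisfies
\begin{equation}\label{eq:kkt}
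s_j\le q(\lambda(\hat w),\hat w_j)+4\hat w_j\ ,\quad\text{with equality if }\hat w_j>0\ .
\end{equation}
We model the decrease of the estimate function when $w_j$ is moved to $t\ge0$ by
\[
\delta_j(t):=\int_{w_j}^t\big(s_j-q(\lambda(w),r)-4r\big)\,dr-2(t-w_j)^2\ .
\]
Let $d(w,s):=\max_j\max_{t\ge0}\delta_j(t)\ge0$. The \emph{greedy step} $\Step(w,s)$ takes a maximizing pair $(j,t)$ and replaces $w_j$ by $t$. Finally, define the weights
\begin{equation}\label{eq:weights}
r_j(w):=1+Nw_j/\lambda(w)\ ,\qquad r_j(0):=1\ .
\end{equation}
By \eqref{eq:size} they satisfy $\sum_jr_j(w)\le2N$.

\begin{algorithm}[ht]
\caption{Accelerated Coordinate Descent Framework in the $\ell_1$ Norm}\label{alg}
\begin{algorithmic}
\STATE {\bf Initialize.} Set $x^0=z^0=0$, $w^0=s^0=0$, $\beta=500n$ and $\theta_0=1$. For $k\ge1$ let $\theta_k\in(0,1)$ solve $(1-\theta_k)/\theta_k^2=1/\theta_{k-1}^2$.\medskip
\STATE {\bf For $k=0,1,\dots$:}
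\STATE \quad $y^k:=(1-\theta_k)x^k+\theta_kz^k$
\STATE \quad $x^{k+1}:=y^k-\nabla_{i_k}f(y^k)e_{i_k}$, where $i_k\in\arg\max_i|\nabla_if(y^k)|$
\STATE \quad Form $\bar s^k$ and $s^{k+1}$ by rule \eqref{eq:dgcd} or rule \eqref{eq:bgcd}
\STATE \quad $w^{k+1}:=\Step(w^k,\bar s^k)$ and $z^{k+1}:=Pw^{k+1}$
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg} has the same $x$- and $y$-updates as ASCD, and $z^{k+1}$ again differs from $z^k$ in at most one coordinate. To state the two rules, write
\[
c^k:=\frac{P^T\nabla f(y^k)}{\beta\theta_k}\ ,\qquad \varepsilon_k:=\|c^k\|_\infty=\frac{|\nabla_{i_k}f(y^k)|}{\beta\theta_k}\ .
\]
\begin{itemize}
\item DGCD (Doubly Greedy Coordinate Descent):
\begin{equation}\label{eq:dgcd}
s^{k+1}=\bar s^k:=s^k-c^k\ .
\end{equation}
\item BGCD (Bandit-Greedy Coordinate Descent):
\begin{equation}\label{eq:bgcd}
\bar s^k:=s^k+\varepsilon_k\one\ ,\qquad s^{k+1}:=\bar s^k-\frac{\varepsilon_k+c^k_j}{p_j}\,e_j\ ,
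\end{equation}
where $j\in\{1,\dots,N\}$ is drawn with probability $p_j$ proportional to $r_j(\hat w(\bar s^k))$.
\end{itemize}

DGCD is deterministic. It keeps a running sum of the gradients that the greedy rule inspects. BGCD reads as much of the gradient as ASCD does: the greedy entry and one sampled entry. Neither method needs to know $R_1$ or the number of iterations.

Maximizing $\delta_j$ amounts to solving a quadratic equation. Computing $\lambda(w)$ or $\hat w(s)$ is a concave maximization in the single variable $\lambda$, at a cost of $O(n)$ per evaluation, and we treat it as exact. For a dense quadratic $f$, the gradients at $x^k$ and $z^k$ can be maintained with two columns of the Hessian per iteration. The rest of an iteration therefore costs $O(n)$, as it does for ASCD.

Section \ref{sec:upper} proves \eqref{eq:ours}, and Section \ref{sec:strong} treats strongly convex functions. Section \ref{sec:lower} proves the lower bound, using random matrix estimates from the Appendix.

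\section{Doubly Greedy and Bandit-Greedy Coordinate Descent (DGCD and BGCD)}\label{sec:upper}

Our main guarantee holds for every comparison point $u$. Taking $u=x^*$ gives \eqref{eq:ours}.

\begin{thm}\label{thm:upper}
Let $f$ be convex and coordinate-wise $L$-smooth. For all $k\ge1$ and $u\in\RR^n$, the iterates of DGCD satisfy
\[
f(x^k)-f(u)\le\frac{10\min\{k,\,800n\}}{(k+1)^2}\,\|u-x^0\|_{1,L}^2\ .
\]
The iterates of BGCD satisfy the same inequality in expectation.
\end{thm}

The proof uses four lemmas. The first is the standard coupling inequality. The point is to keep the progress of the greedy step in the $\ell_\infty$ norm, whereas the analysis of ASCD weakens it to a Euclidean quantity. Let
\[
S_k:=\sum_{i<k}\theta_i^{-2}\|\nabla f(y^i)\|_\infty^2=\beta^2\sum_{i<k}\varepsilon_i^2\ .
\]

\begin{lem}\label{lem:couple}
$\displaystyle \theta_{k-1}^{-2}\big(f(x^k)-f(u)\big)\le\sum_{i<k}\theta_i^{-1}\ip{\nabla f(y^i)}{z^i-u}-\tfrac12S_k$.
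\end{lem}
\begin{proof}
Put $a_i=1/\theta_i$ and $a_{-1}=0$. Then $a_i^2=a_{i-1}^2+a_i$ and $a_i^2y^i=a_{i-1}^2x^i+a_iz^i$. By convexity,
\[
a_{i-1}^2\big(f(y^i)-f(x^i)\big)+a_i\big(f(y^i)-f(u)\big)\le a_i\ip{\nabla f(y^i)}{z^i-u}\ .
\]
The left side equals $a_i^2(f(y^i)-f(u))-a_{i-1}^2(f(x^i)-f(u))$. By \eqref{eq:descent}, $f(y^i)\ge f(x^{i+1})+\frac12\|\nabla f(y^i)\|_\infty^2$. Substitute this and sum over $i<k$.
\end{proof}

The next lemma explains the choice of $\psi$. Part (iii) says that if no single coordinate offers much progress, then $w$ is close in $\ell_1$ to the minimizer of the estimate function.

\begin{lem}\label{lem:step}
Let $w^+=\Step(w,s)$, $d=d(w,s)$ and $\hat w=\hat w(s)$. Then
\begin{enumerate}
\item[(i)] $\psi(w^+)-\ip s{w^+}\le\psi(w)-\ip sw-d$;
\item[(ii)] $\|w^+-w\|_1\le\frac12\sqrt d$;
\item[(iii)] $\|w-\hat w\|_1\le12\sqrt{nd}$.
\end{enumerate}
\end{lem}
\begin{proof}
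Write $\lambda=\lambda(w)$ and $h=\|w^+-w\|_1$. For $\lambda'\ge0$, strong concavity and \eqref{eq:q} give
\begin{align*}
F(\lambda',w)&\le F(\lambda,w)-\tfrac12(\lambda'-\lambda)^2\ ,\\
F(\lambda',w^+)-F(\lambda',w)&\le F(\lambda,w^+)-F(\lambda,w)+2|\lambda'-\lambda|h\ .
\end{align*}
Adding these and maximizing over $\lambda'$ yields $\psi(w^+)\le F(\lambda,w^+)+2h^2$. By the definition of $\delta_j$, this is (i). Each $\delta_j$ is $8$-strongly concave and vanishes at $w_j$. Hence $d\ge4h^2$, which is (ii).

For (iii), name the two points $w,\hat w$ as $W,W'$ so that $\Lambda:=\lambda(W)\ge\lambda(W')$. If $\Lambda=0$, both points are zero, so assume $\Lambda>0$. Let $J=\{j:W_j>W'_j\}$ and $h_j=|w_j-\hat w_j|$. Fix $j\in J$ and $t\in[W_j',W_j]$. If $W=\hat w$, then \eqref{eq:kkt} is an equality, and $\lambda\le\Lambda$ gives
\[
s_j-q(\lambda,t)-4t\ge q(\Lambda,\hat w_j)-q(\Lambda,t)+4(\hat w_j-t)\ .
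\]
If $W=w$, then \eqref{eq:kkt} and $\lambda(\hat w)\le\Lambda=\lambda$ give
\[
q(\lambda,t)+4t-s_j\ge q(\Lambda,t)-q(\Lambda,\hat w_j)+4(t-\hat w_j)\ .
\]
By \eqref{eq:q}, both right sides are at least $(4+N/r_j(W)^2)|t-\hat w_j|$. Integration gives $d\ge\delta_j(\hat w_j)\ge Nh_j^2/(2r_j(W)^2)$. Therefore
\[
\sum_{j\in J}h_j\le\sqrt{2d/N}\,\sum_jr_j(W)\le4\sqrt{nd}\ .
\]
To handle the other coordinates, note that $\partial_\lambda F(\Lambda,W)=0\ge\partial_\lambda F(\Lambda,W')$. Hence
\[
0\le\sum_j\int_{W_j'}^{W_j}\partial_\lambda q(\Lambda,t)\,dt\le2\sum_{j\in J}h_j-\sum_{j\notin J}h_j\ ,
\]
and so $\sum_jh_j\le3\sum_{j\in J}h_j\le12\sqrt{nd}$.
\end{proof}

For BGCD we also need to control the sampled update. It may be large, but it never increases an entry of $\bar s^k$. This is the purpose of the shift by $\varepsilon_k$, a number that the greedy step supplies.

\begin{lem}\label{lem:sample}
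Let $\hat w=\hat w(s)$ and $\tau\ge0$. Then $\Phi(s-\tau e_j)\le\Phi(s)-\tau\hat w_j+\tau^2r_j(\hat w)^2/(2N)$.
\end{lem}
\begin{proof}
Take $w\in\RR^N_+$, and put $\hat\lambda=\lambda(\hat w)$ and $h=\max\{\hat w_j-w_j,0\}$. Since $\psi\ge F(\hat\lambda,\cdot)$ with equality at $\hat w$,
\[
\Phi(s)-\ip sw+\psi(w)\ge\sum_i\int_{\hat w_i}^{w_i}\big(q(\hat\lambda,t)+4t-s_i\big)\,dt\ge\frac{Nh^2}{2r_j(\hat w)^2}\ .
\]
Indeed, every integral is nonnegative by \eqref{eq:kkt}, and when $h>0$ the $j$th one is bounded below using \eqref{eq:q}. It follows that
\[
\ip{s-\tau e_j}{w}-\psi(w)\le\Phi(s)-\tau\hat w_j+\tau h-\frac{Nh^2}{2r_j(\hat w)^2}\ .
\]
Maximize the right side over $h$ and the left side over $w$.
\end{proof}

We now introduce an energy function that does not involve $x^*$:
\[
\cE(w,s):=\psi(w)-\ip sw+2\Phi(s)\ .
\]
It satisfies $\cE(w,s)\ge\Phi(s)$ and $\cE(0,0)=0$. Let $\EE_k$ denote expectation over the index sampled in iteration $k$, given the past. For DGCD all expectations can be omitted.

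\begin{lem}\label{lem:energy}
For both methods, $\EE_k[\cE(w^{k+1},s^{k+1})]+\ip{c^k}{w^k}\le\cE(w^k,s^k)+200n\varepsilon_k^2$.
\end{lem}
\begin{proof}
Drop the index $k$, and let $\hat w=\hat w(\bar s)$ and $d=d(w,\bar s)$. The definition of $\Phi$ gives $\Phi(\bar s)\le\Phi(s)+\ip{\bar s-s}{\hat w}$. Together with Lemma \ref{lem:step}(i), this gives
\begin{equation}\label{eq:half}
\cE(w^+,\bar s)\le\cE(w,s)-d+\ip{\bar s-s}{2\hat w-w}\ .
\end{equation}
For DGCD we have $s^+=\bar s=s-c$. By Lemma \ref{lem:step}(iii),
\begin{equation}\label{eq:det}
\cE(w^+,s^+)+\ip cw-\cE(w,s)\le2\ip c{w-\hat w}-d\le24\varepsilon\sqrt{nd}-d\le144n\varepsilon^2\ .
\end{equation}
For BGCD let $\ell=c+\varepsilon\one\in[0,2\varepsilon]^N$. The point $w^+$ does not depend on the sampled index, so Lemma \ref{lem:sample} gives
\[
\EE_k[\cE(w^+,s^+)]\le\cE(w^+,\bar s)+\ip\ell{w^+-2\hat w}+\sum_j\frac{\ell_j^2r_j(\hat w)^2}{Np_j}\ .
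\]
The last sum is at most $4\varepsilon^2(\sum_jr_j(\hat w))^2/N\le32n\varepsilon^2$. Using \eqref{eq:half} and Lemma \ref{lem:step}(ii),(iii), we obtain
\begin{align*}
\EE_k[\cE(w^+,s^+)]+\ip cw-\cE(w,s)&\le2\ip c{w-\hat w}+\ip\ell{w^+-w}-d+32n\varepsilon^2\\
&\le25\varepsilon\sqrt{nd}-d+32n\varepsilon^2\le200n\varepsilon^2\ .\qedhere
\end{align*}
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:upper}}]
For both methods $\EE s^k=-\EE\sum_{i<k}c^i$. For fixed $v\in\RR^N_+$ we have $\cE(w^k,s^k)\ge\Phi(s^k)\ge\ip{s^k}v-\psi(v)$. Sum Lemma \ref{lem:energy} over the first $k$ iterations and multiply by $\beta=500n$. The result is
\begin{equation}\label{eq:regret}
\EE\sum_{i<k}\theta_i^{-1}\ip{\nabla f(y^i)}{z^i-Pv}\le500n\,\psi(v)+\tfrac25\EE S_k\ .
\end{equation}
First let $v$ consist of the positive and negative parts of $u$, so that $Pv=u$ and $\|v\|_1=\|u\|_1$. Lemma \ref{lem:couple} and \eqref{eq:size} give
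\[
\theta_{k-1}^{-2}\,\EE[f(x^k)-f(u)]\le2000n\|u\|_1^2\ .
\]
Next let $v=0$. By the Cauchy--Schwarz inequality, $|\sum_{i<k}\theta_i^{-1}\ip{\nabla f(y^i)}u|\le\|u\|_1\sqrt{kS_k}$. Hence
\[
\theta_{k-1}^{-2}\,\EE[f(x^k)-f(u)]\le\EE\big[\|u\|_1\sqrt{kS_k}-\tfrac1{10}S_k\big]\le\tfrac52k\|u\|_1^2\ .
\]
Finally, $1/\theta_i\ge1/\theta_{i-1}+\frac12$, so $\theta_{k-1}\le2/(k+1)$.
\end{proof}

\begin{rem}\label{rem:other}
The argument for DGCD applies to any strongly convex regularizer with $\psi\ge0=\psi(0)$, provided its coordinate step satisfies Lemma \ref{lem:step}(i) and $\|w-\hat w\|_1^2\le\kappa d$. The right side of \eqref{eq:det} becomes $\kappa\varepsilon^2$, and $\beta=2\kappa$ gives $f(x^k)-f(Pv)\le8\kappa\psi(v)/(k+1)^2$. Here are two uses.

(a) Take $P=I$ and $\psi=\frac12\|\cdot\|_2^2$ on $\RR^n$. The step copies into $z$ the entry of $s$ from which it differs most. Then $d=\frac12\|z-s\|_\infty^2$ and $\kappa=2n^2$. This simple rule attains \eqref{eq:ascd} deterministically, with $8$ in place of $2$.

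(b) Split the coordinates into groups of sizes $n_g$, with positive weights $\pi_g$ that sum to $1$. Let $\psi_g$ be our regularizer for group $g$, take $\psi=\sum_gn_g\pi_g^{-2}\psi_g$, and step in the group with the largest model decrease. Summing Lemma \ref{lem:step}(iii) over the groups gives $\kappa=144$. The error is therefore $O(k^{-2}\sum_gn_g\pi_g^{-2}\|x^*_g\|_1^2)$. Given sampling probabilities $p_i$, group them into dyadic ranges and let $\pi_g$ be the total probability of group $g$. The sum is then at most $4\sum_i(x_i^*/p_i)^2$. Up to a constant, this recovers the bounds for non-uniform sampling \cite{allenzhu}, and it improves them when $x^*$ is sparse within groups.
\end{rem}

\section{The Framework under Strong Convexity}\label{sec:strong}

We measure strong convexity in the norm used for GCD in \cite{nutini}.

\begin{mydef}
The function $f$ is $\mu_1$-strongly convex with respect to $\|\cdot\|_{1,L}$ if $f(y)\ge f(x)+\ip{\nabla f(x)}{y-x}+\frac{\mu_1}2\|y-x\|_{1,L}^2$ for all $x,y$.
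\end{mydef}

\begin{thm}\label{thm:strong}
Let $f$ be coordinate-wise $L$-smooth and $\mu_1$-strongly convex with respect to $\|\cdot\|_{1,L}$. Restart DGCD from its current iterate every $K=\lceil210\sqrt{n/\mu_1}\,\rceil$ iterations. Then for every integer $t\ge0$,
\[
f(x^{tK})-f^*\le e^{-t}\big(f(x^0)-f^*\big)\ .
\]
The same holds for BGCD in expectation.
\end{thm}
\begin{proof}
Every $x$ satisfies $\|x-x^*\|_{1,L}^2\le2(f(x)-f^*)/\mu_1$. By Theorem \ref{thm:upper}, each run multiplies the (expected) error by at most $16000n/(\mu_1K^2)\le1/e$.
\end{proof}

Let $\mu_1$ and $\mu$ be the best moduli for $\|\cdot\|_{1,L}$ and $\|\cdot\|_L$. To reduce the error by a constant factor, the known guarantees require order $1/\mu_1$ iterations of GCD \cite{nutini} and order $n/\sqrt\mu$ iterations of ASCD \cite[Theorem 3.1]{lfm}. Theorem \ref{thm:strong} improves on both, because
\[
\sqrt{n/\mu_1}\le\min\{1/\mu_1,\ n/\sqrt\mu\}\ .
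\]
This follows from $\mu/n\le\mu_1\le1/n$. For the last inequality, let $\xi$ be a vector of independent random signs. Applying \eqref{eq:descent} one coordinate at a time gives $\mu_1n^2/2\le\EE f(x+\xi)-f(x)\le n/2$.

As an example, take the Hessian $I+(1-\mu)(e_1e_2^T+e_2e_1^T)$ with $\mu=n^{-2}$. Then $1/\mu_1=2n^2+n-2$. Both earlier counts have order $n^2$, and ours has order $n^{3/2}$.

\section{Limits of Accelerated Greedy Coordinate Descent}\label{sec:lower}

We now show that Theorem \ref{thm:upper} is nearly optimal. We keep $L=\one$ and $x^0=0$; other notation in this section is local to it. Our oracle allows a wide range of greedy rules.

\begin{mydef}
A greedy query consists of finitely many points $y_i\in\RR^n$, coefficients $\alpha_i\in\RR$, and convex score functions $\sigma_1,\dots,\sigma_n:\RR\to\RR$. With $v=\sum_i\alpha_i\nabla f(y_i)$, the answer is the pair $(j,v_j)$, where $j$ is the least index that maximizes $\sigma_j(v_j)$.
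\end{mydef}

A $k$-query method makes $k$ adaptive queries and outputs an arbitrary point $\hat x$. Its choices are Borel functions of a random seed and the earlier answers, defined for all answer sequences. Answers are exact, and computation is free.

The scores $\sigma_j(t)=|t|$ give the Gauss--Southwell rule. Constant scores give any prescribed partial derivative. The step of DGCD is also one query: take $v=\sum_{i\le k}\nabla f(y^i)/(\beta\theta_i)$ and let the $j$th score be $\max_{t\ge0}\max\{\delta_j(t),\delta_{n+j}(t)\}$, which is a maximum of affine functions of $v_j$. So GCD, AGCD, ASCD, DGCD and BGCD all use at most two queries per iteration.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $n\ge2$ and $1\le k\le cn^2/\log n$, and fix a randomized $k$-query method. Each of the following inequalities holds for some convex, coordinate-wise $\one$-smooth quadratic $f$ on $\RR^n$ whose least-norm minimizer $x^*$ is nonzero:
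\begin{align}
\EE[f(\hat x)-f^*]&\ge c\,\min\Big\{1,\frac{n^2}{k^2\log^2n}\Big\}\,\|x^*\|_2^2\ ,\label{eq:low2}\\
\EE[f(\hat x)-f^*]&\ge c\,\frac{\min\{k,n\}}{k^2\log^2n}\,\|x^*\|_1^2\ .\label{eq:low1}
\end{align}
\end{thm}

The gradient of a quadratic is determined by $n(n+1)$ partial derivatives, so the range of $k$ is also optimal up to a factor $\log n$.

Here is the idea of the proof. The Hessian is built from two Gaussian matrices, which depend on each other only because we condition the Hessian to be positive semidefinite. A greedy query constrains each matrix separately, and a small number of queries cannot remove the dependence. The semidefinite constraint must therefore still be active in the posterior distribution. This leaves a definite chance of a tiny eigenvalue that the method has not accounted for.

\subsection{The hard instances}

Let $\Sym$ be the space of symmetric $m\times m$ matrices with the Frobenius norm $\|\cdot\|$, and let $D=m(m+1)/2$ be its dimension. Throughout, $m\ge m_0$ for a sufficiently large absolute constant $m_0$. For $X=(A,B)\in\Sym^2$ put
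\[
U=\frac{A+B}{\sqrt2}\ ,\qquad V=\frac{A-B}{\sqrt2}\ ,\qquad H=H(X)=\begin{pmatrix}A+\tau I&-\tau I\\-\tau I&B+\tau I\end{pmatrix},
\]
where $\tau=180\sqrt m/\epsilon$ and $\epsilon=1/5000$. Let $\cC=\{X:H(X)\succeq0\}$. Let $Q$ be the standard Gaussian measure on $\Sym^2$ conditioned on $\cC$. Let $Q_0$ be the same Gaussian measure conditioned on the larger set $\{U\succeq0\}$. Under $Q_0$, the matrix $V$ is standard Gaussian and independent of $U$. For a measure $\nu$, write $\sd_\nu(U)=(\EE_\nu\|U-\EE_\nu U\|^2)^{1/2}$, and likewise for $V$.

Call a probability measure \emph{strongly log-concave} if, on some affine subspace, it has a density equal to $e^{-\|X\|^2/2}$ times a log-concave function. We use the following standard facts about such a measure $\nu$.
\begin{itemize}
\item[(F1)] For every $\xi$, $\EE_\nu e^{\ip\xi{X-\EE_\nu X}}\le e^{\|\xi\|^2/2}$. For every probability measure $\pi$, the Wasserstein distance and relative entropy satisfy $W_2(\pi,\nu)^2\le2\KL(\pi\|\nu)$ \cite{bobkov,otto}.
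\item[(F2)] Every closed halfspace containing $\EE_\nu X$ has measure at least $1/e$ \cite{lovasz}.
\item[(F3)] The function $t\mapsto\nu(H\succeq tI)$ is log-concave. This is Pr\'ekopa's theorem \cite{prekopa}, applied to the convex set $\{(X,t):H(X)\succeq tI\}$.
\end{itemize}
By (F1), $\sd_\nu(V)\le\sqrt D$. A union bound over a $\frac14$-net of the unit sphere with at most $9^m$ points also gives
\begin{equation}\label{eq:op}
\nu\big(\|Y-\EE_\nu Y\|_{\rm op}>6\sqrt m\big)\le2\cdot9^me^{-9m/2}\le2e^{-2m}\qquad\text{for }Y\in\{A,B,V\}\ .
\end{equation}
Note also that $\sd_\nu(U)$, $\sd_\nu(V)$ and $(\EE_\nu\|X\|^2)^{1/2}$ are $1$-Lipschitz functions of $\nu$ with respect to $W_2$.

The following estimates are proved in the Appendix. Call $X$ \emph{tame} if all diagonal entries of $A$ and $B$ are at most $3\sqrt m$.

\begin{lem}\label{lem:prior}
The measure $Q$ has the following properties.
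\begin{enumerate}
\item[(i)] $dQ/dQ_0\le e^{\epsilon D}$.
\item[(ii)] $\sd_Q(U)\le0.73\sqrt D$, $\ \EE_Q\|V\|^2\ge0.96D$, and $\EE_Q\|X\|\le2m$.
\item[(iii)] $X$ is tame with probability at least $0.99$.
\item[(iv)] For every $\mu>0$, $\ \EE_Q\big[(\mu\tr(H+\mu I)^{-1})^2\big]\le16\mu m^{3/2}$.
\end{enumerate}
\end{lem}

Fix the constants $c_1=10^{-4}$, $\delta=(c_1/5120)^2$ and $\eta=\delta^2/4800$. Put $\mu=\eta m^{-3/2}$ and $\bar L=\tau+4\sqrt m$. Suppose for now that
\begin{equation}\label{eq:budget}
n=2mp\ \text{ for an integer }p\ge1\ ,\qquad k\log n\le c_0nm\ ,
\end{equation}
where $c_0>0$ is a sufficiently small absolute constant. Draw $X_1,\dots,X_p$ from $Q$ and standard Gaussian vectors $b_1,\dots,b_p\in\RR^{2m}$, all independently. For $x=(x_1,\dots,x_p)$ with $x_i\in\RR^{2m}$, define
\[
f(x)=\frac1{\bar L}\sum_{i=1}^pf_i(x_i)\ ,\qquad
f_i(x_i)=\begin{cases}\frac12x_i^T(H_i+\mu I)x_i-b_i^Tx_i&\text{if $X_i$ is tame,}\\[2pt] \frac\mu2\|x_i\|_2^2&\text{otherwise.}\end{cases}
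\]
This quadratic is strongly convex, and its Hessian has diagonal entries at most $1$.

\subsection{Why greedy queries do not resolve them}

Fix the seed of the method. We give the method some extra information. The \emph{transcript} $\Pi$ consists of the following, in order:
\begin{itemize}
\item all vectors $b_i$, and the $n$ diagonal entries of the matrices $A_i,B_i$;
\item the $k$ answers;
\item the $2p$ numbers $\xi_i^TA_i\xi_i$ and $\zeta_i^TB_i\zeta_i$, where $\hat x_i=(\xi_i,\zeta_i)$ is the $i$th block of the output.
\end{itemize}
Thus $\Pi$ determines which blocks are tame, and it determines every value $f_i(\hat x_i)$. Let $\pi_i$ be the conditional law of $X_i$ given $\Pi$.

\begin{lem}\label{lem:posterior}
Almost surely $\pi_i=\nu_i(\,\cdot\mid\cC)$, where $\nu_i$ is strongly log-concave, $\nu_i(\cC)>0$, and $A,B$ are independent under $\nu_i$.
\end{lem}
\begin{proof}
Given the earlier part of the transcript, each entry $v_l$ of a query vector is an affine function of at most one of the $2p$ matrices $A_i,B_i$. For $\omega\in\{1,\dots,n\}^k$, consider the \emph{forced run} in which the $t$th query receives the answer $(\omega_t,v_{\omega_t})$ regardless of the scores. This run is defined for arbitrary symmetric matrices. Given the $b_i$, it makes at most $k+2n$ adaptive affine measurements, each of a single matrix. If the matrices are independent standard Gaussians, then by induction on the measurements their conditional law is a product of standard Gaussian measures on affine subspaces.

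The true run selects the indices $\omega$ exactly when every answer $(j,v_j)$ of the forced run satisfies $\sigma_l(v_l)<\sigma_j(v_j)$ for $l<j$ and $\sigma_l(v_l)\le\sigma_j(v_j)$ for $l>j$. In that case the two runs coincide. Given the measurements, each inequality confines $v_l$ to an interval, so it is a convex constraint on a single matrix.

The conditional law given $\Pi$ is therefore the above product measure, conditioned on these constraints and on $X_i\in\cC$ for all $i$. The conditioning event has positive probability for almost every $\Pi$. Let $\nu_i$ be the law of $X_i$ after conditioning on the single-matrix constraints only.
\end{proof}

If $A$ and $B$ are independent, then $\sd(U)=\sd(V)$. The difference between these numbers thus detects dependence. Call block $i$ \emph{unresolved} if
\[
\sd_{\pi_i}(V)-\sd_{\pi_i}(U)\ge0.1\sqrt D\ .
\]
The next lemma is the only source of the logarithm in Theorem \ref{thm:lower}.

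\begin{lem}\label{lem:info}
Under \eqref{eq:budget}, a uniformly random block is unresolved with probability at least $0.12$.
\end{lem}
\begin{proof}
Let $\mathbf V=(V_1,\dots,V_p)$ and $M=\EE[\mathbf V\mid\Pi]$, regarded as a Borel function on all transcripts. Extend each forced run by the measurement $\ip{\mathbf V}{M}$, with $M$ evaluated at that run's transcript. Given all $U_i$ and $b_i$, the run makes at most $k'=k+2n+1$ adaptive affine measurements of $\mathbf V$. Let $Y_\omega$ be the squared norm of the projection of $\mathbf V$ onto the span of the measured directions.

Under $Q_0^{\otimes p}$, Gram--Schmidt orthogonalization shows that $Y_\omega$ is stochastically dominated by a $\chi^2$ variable with $k'$ degrees of freedom. So $e^{Y_\omega/4}$ has mean at most $2^{k'/2}$ under that measure. By Lemma \ref{lem:prior}(i), under the true law we have
\[
\EE\exp\big(\tfrac14\max_\omega Y_\omega\big)\le e^{\epsilon pD}\,n^k\,2^{k'/2}\ .
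\]
When $M\ne0$ we have $\|M\|=\EE[\ip{\mathbf V}{M/\|M\|}\mid\Pi]$, and the true run is one of the forced runs. Two applications of Jensen's inequality now give
\[
\EE\|M\|^2\le\EE\max_\omega Y_\omega\le4\epsilon pD+4k\log n+2k'\le0.01\,pD\ .
\]
The last step uses $pD\ge nm/4$, with $c_0$ small and $m_0$ large.

Now let $i$ be uniform. By Lemma \ref{lem:prior}(ii) and the decomposition of variance, $\EE\sd_{\pi_i}(V)^2\ge0.95D$ and $\EE\sd_{\pi_i}(U)\le0.73\sqrt D$. Since $\pi_i$ is strongly log-concave, $\sd_{\pi_i}(V)\le\sqrt D$, and hence $\EE\sd_{\pi_i}(V)\ge0.95\sqrt D$. The variable $(\sd_{\pi_i}(V)-\sd_{\pi_i}(U))/\sqrt D$ is therefore at most $1$ and has mean at least $0.22$. It is at least $0.1$ with probability at least $0.12$.
\end{proof}

Next we turn dependence into probability mass near the boundary of $\cC$.

\begin{lem}\label{lem:wall}
If block $i$ is unresolved, then $\pi_i(H\succeq tI)\le\exp(-c_1m^{3/2}t)$ for all $t\ge0$.
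\end{lem}
\begin{proof}
Drop the index $i$. Put $G(t)=\nu(H\succeq tI)$ and $\bar X=\EE_\pi X\in\cC$. Since $\pi$ is absolutely continuous with respect to $\nu$, the point $\bar X$ lies in the relative interior of the support of $\nu$. Hence $\xi\mapsto\log\EE_\nu e^{\ip\xi{X-\bar X}}$ is coercive on the linear space parallel to that support. Let $\xi$ be its minimizer and $-\Lambda$ its minimum value. Then
\[
d\rho=e^{\Lambda+\ip\xi{X-\bar X}}\,d\nu
\]
defines a strongly log-concave probability measure with mean $\bar X$, under which $A$ and $B$ are independent.

Since $\sd_\rho(U)=\sd_\rho(V)$ and the block is unresolved, $W_2(\pi,\rho)\ge\sqrt D/20$. By (F1),
\begin{equation}\label{eq:G0}
-\log G(0)-\Lambda=\KL(\pi\|\rho)\ge D/800\ .
\end{equation}
On the other hand, $H(\bar X)\succeq0$, so \eqref{eq:op} gives $\rho(H\succeq-6\sqrt m\,I)\ge1-4e^{-2m}$. By (F2), the part of this event on which $\ip\xi{X-\bar X}\le0$ has $\rho$-measure at least $1/4$. On that part $d\nu\ge e^{-\Lambda}d\rho$. Therefore $G(-6\sqrt m)\ge e^{-\Lambda}/4$. Combining this with \eqref{eq:G0} and (F3), we get
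\[
\log\frac{G(t)}{G(0)}\le\frac{t}{6\sqrt m}\log\frac{G(0)}{G(-6\sqrt m)}\le-t\,\frac{D/800-\log4}{6\sqrt m}\le-c_1m^{3/2}t\ .\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:lower}}]
Assume first that \eqref{eq:budget} holds. Choose a uniformly random block $i$, and put
\[
T=\mu\tr(H_i+\mu I)^{-1}\ ,\qquad Z=\mu\,b_i^T(H_i+\mu I)^{-1}b_i\ ,\qquad\hat Z=-2\mu f_i(\hat x_i)\ .
\]
Lemma \ref{lem:prior}(iv) gives $\EE T^2\le16\eta$. Since $b_i$ is Gaussian, $\EE Z^2\le3\,\EE T^2\le48\eta$. On a tame block,
\begin{equation}\label{eq:gap}
0\le f_i(\hat x_i)-\min f_i=\frac{Z-\hat Z}{2\mu}\ .
\end{equation}

Let $\mathcal G$ be the event that the block is tame and unresolved and that $\hat Z\le\delta$. We have $\Pr(Z>\delta)\le48\eta/\delta^2=0.01$. Lemmas \ref{lem:prior}(iii) and \ref{lem:info} therefore give $\Pr(\mathcal G)\ge0.1$. The event $\mathcal G$ is determined by $(i,\Pi)$, so Lemma \ref{lem:wall} yields
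\[
\Pr\big(\mathcal G,\ \lambda_{\min}(H_i)<\mu\big)\ge0.1\,(1-e^{-c_1\eta})\ge c_1\eta/20\ .
\]
Let $u$ be a unit eigenvector for $\lambda_{\min}(H_i)$, chosen as a function of $H_i$. Then $\ip u{b_i}$ is standard Gaussian and independent of $H_i$. Also $\Pr(\lambda_{\min}(H_i)<\mu)\le\Pr(T>\frac12)\le64\eta$. Hence
\[
\Pr\big(\lambda_{\min}(H_i)<\mu,\ \ip u{b_i}^2<4\delta\big)\le64\eta\cdot2\sqrt\delta=c_1\eta/40\ .
\]
So with probability at least $c_1\eta/40$ the block is tame, $\hat Z\le\delta$, and $Z\ge\ip u{b_i}^2/2\ge2\delta$.

By \eqref{eq:gap}, the tame blocks contribute at least $pc_1\eta\delta/(80\mu\bar L)$ to the expected error. This holds for every seed, and hence on average over the seed. Moreover $\EE\|x^*\|_2^2\le p\,\EE Z/\mu^2\le p/\mu^2$, and $\mu/\bar L$ is an absolute constant times $m^{-2}$. Consequently there is an absolute $c_2>0$, and a fixed instance, for which the contribution of the tame blocks, averaged over the seed, strictly exceeds
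\begin{equation}\label{eq:core}
c_2m^{-2}\|x^*\|_2^2\ .
\end{equation}
This instance has a tame block, and we may take all $b_i\neq0$. Thus $x^*\ne0$.

For general $n$ and $k$, we add variables on which $f$ does not depend. This does not help the method, since a query to the enlarged function can be answered with one query to the original. Take $m=\max\{m_0,\lceil2k\log n/(c_0n)\rceil\}$. If $c$ is small, then $1\le k\le cn^2/\log n$ forces $m\le n/2$. The dimension $2m\lfloor n/(2m)\rfloor\ge n/2$ then satisfies \eqref{eq:budget}, and \eqref{eq:core} gives \eqref{eq:low2} with some constant $c'$.

If $k\ge n$, then \eqref{eq:low1} follows from $\|x^*\|_2^2\ge\|x^*\|_1^2/n$. For $k<n$, fix $n_0\ge3$ such that $c'n'\ge\log n'$ for all $n'\ge n_0$. By decreasing $c$ we may assume $n\ge n_0$. Apply \eqref{eq:low2} in dimension $n'=\max\{k,n_0\}\le n$. The error is at least $c'\|x^*\|_2^2/\log^2n'\ge c'\|x^*\|_1^2/(n_0k\log^2n)$, which proves \eqref{eq:low1}.
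\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{lem:prior}}

We use Gaussian integration by parts, as in the loop equations of random matrix theory. Fix $Y_0\in\Sym$, and let $Y$ be standard Gaussian in $\Sym$ conditioned on $S:=Y-Y_0\succeq0$. Let $\Xi$ be either $S^2$ or $S(S+\mu I)^{-1}$. At almost every boundary point of the cone, $S$ has a one-dimensional kernel, spanned by a unit vector $u$. The normal there is $uu^T$, and $\ip\Xi{uu^T}=0$. The divergence theorem thus has no boundary term, and it gives
\begin{equation}\label{eq:ibp}
\EE\operatorname{div}\Xi=\EE\ip\Xi Y\ .
\end{equation}

{\bf Part (i).} Let $t=\frac\epsilon3\sqrt{D/m}\ge\epsilon\sqrt m/5$, so that $t\tau\ge36m$. For $x=(\xi+\zeta,\xi-\zeta)$,
\[
x^THx=\sqrt2\,\big(\xi^TU\xi+2\xi^TV\zeta+\zeta^TU\zeta\big)+4\tau\|\zeta\|_2^2\ .
\]
Hence $H\succeq0$ implies $U\succeq0$. Conversely, $U\succeq tI$ and $\|V\|_{\rm op}\le6\sqrt m$ together imply $H\succeq0$.

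Conditioning a standard Gaussian on a cone preserves the law of its norm. Thus $\EE_{Q_0}\|U\|^2=D$ and $\EE_{Q_0}\tr U\le\sqrt{mD}$. A translation and Jensen's inequality give
\[
Q_0(U\succeq tI)=\EE_{Q_0}e^{-t\tr U-mt^2/2}\ge e^{-t\sqrt{mD}-mt^2/2}\ge e^{-\epsilon D/2}\ .
\]
By independence and \eqref{eq:op}, $Q_0(\cC)\ge\frac12e^{-\epsilon D/2}\ge e^{-\epsilon D}$. Since $Q=Q_0(\,\cdot\mid\cC)$, this proves (i).

{\bf Part (ii).} If $U$ has eigenvalues $\lambda_a$, the differential of $U\mapsto U^2$ on $\Sym$ has eigenvalues $\lambda_a+\lambda_b$ for $a\le b$. Its trace is $(m+1)\tr U$. So under $Q_0$, \eqref{eq:ibp} gives $\EE\tr U^3=(m+1)\EE\tr U$. By the Cauchy--Schwarz inequality,
\[
D^2=(\EE\tr U^2)^2\le\EE\tr U\cdot\EE\tr U^3=(m+1)(\EE\tr U)^2\le2D\,\|\EE U\|^2\ .
\]
Therefore $\sd_{Q_0}(U)^2\le D/2$. Also $\sd_{Q_0}(V)^2=D$ and $\EE_{Q_0}\|X\|^2=2D$. By (i) and (F1), $W_2(Q,Q_0)\le\sqrt{2\epsilon D}=0.02\sqrt D$. All three estimates follow.

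{\bf Part (iii).} The measure $Q$ is invariant under conjugating $A$ and $B$ by the same orthogonal matrix. Hence $\EE_QA=aI$, and (ii) gives $|a|\le2\sqrt m$. The same holds for $B$. By (F1), each diagonal entry exceeds $3\sqrt m$ with probability at most $e^{-m/2}$. Finally, $2me^{-m/2}\le0.01$ for $m\ge m_0$.

{\bf Part (iv).} Almost surely $B+\tau I\succ0$. Given $B$, the matrix $A$ is standard Gaussian conditioned on
\[
S:=A+\tau I-\tau^2(B+\tau I)^{-1}\succeq0\ .
\]
Let $R=(S+\mu I)^{-1}$ and $\Xi=SR=I-\mu R$. The differential of $\Xi$ is $\Delta\mapsto\mu R\Delta R$, so
\[
\operatorname{div}\Xi=\tfrac\mu2\big((\tr R)^2+\tr R^2\big)\ge\tfrac\mu2(\tr R)^2\ .
\]
Since $\|\Xi\|\le\sqrt m$, \eqref{eq:ibp} and (ii) give $\EE_Q(\mu\tr R)^2\le2\mu\sqrt m\,\EE_Q\|A\|\le4\mu m^{3/2}$. The upper left block of $(H+\mu I)^{-1}$ is
\[
\big(A+(\tau+\mu)I-\tau^2(B+(\tau+\mu)I)^{-1}\big)^{-1}\preceq R\ .
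\]
The lower right block is handled by exchanging $A$ and $B$. The triangle inequality in $L^2(Q)$ then gives (iv). \qed

\end{document}
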